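# Congruences of Steinberg algebras over arbitrary semirings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nam and Zumbrägel characterized the congruence-simple Steinberg algebras of second-countable ample groupoids over semifields. We remove both hypotheses. For coefficients that are not a ring, the criterion on the groupoid is purely topological. More generally, we describe the whole congruence lattice for every ample groupoid and every semiring. We answer the open problem of Nam and Zumbrägel: the Boolean Steinberg algebra of the Grigorchuk group has continuum many congruences. We also show that congruence-simplicity over the Boolean semifield is strictly stronger than simplicity over all fields.

## 1. Introduction

A *semiring* $S$ has an absorbing $0$ and a unit $1\neq0$, and need not be commutative. We write $\mathbb B$ for the Boolean semifield and $\operatorname{Con}$ for the lattice of congruences.

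Throughout, $G$ is a nonempty ample groupoid with locally compact Hausdorff unit space $X$. It need not be Hausdorff or second countable. *Bisection* always means compact open bisection. We write $G_x^y$ for the set of arrows from $x$ to $y$, and $\operatorname{Iso}(G)=\bigcup_xG_x^x$. The groupoid is *minimal* if $X$ has no nontrivial open invariant subset. It is *effective* if the interior of $\operatorname{Iso}(G)$ is $X$, and *topologically free* if $\operatorname{Iso}(G)\setminus X$ has empty interior. Effective groupoids are topologically free.

The Steinberg algebra $A_S(G)$ consists of the functions $G\to S$ that are finite sums $\sum a_i1_{B_i}$ with $B_i$ bisections. Its product is convolution, so $(a1_B)(b1_C)=ab\,1_{BC}$. In particular, $A_{\mathbb B}(G)$ is the set of compact open subsets of $G$ under union and product.

### Previous results

The best results I know on congruence-simplicity are the following.

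* If $G$ is Hausdorff and $S$ is commutative, then $A_S(G)$ is congruence-simple iff $S$ is a field or $\mathbb B$ and $G$ is minimal and effective (Nam–Zumbrägel [8]).
* If $G$ is second countable and $S$ is a semifield, the same holds with one more condition: distinct elements of $A_S(G)$ never agree on a dense set. This is the main theorem of [9]. That paper asks whether the Boolean algebra of the Grigorchuk groupoid is congruence-simple.
* If $S$ is a field and $G$ is arbitrary, then $A_S(G)$ is simple iff $G$ is minimal and effective and the ideal of singular functions is zero (Steinberg–Szakács [12], extending [3, 10]). Simplicity depends only on the characteristic and passes from characteristic $p$ to characteristic $0$ [12]. See [1, 7] for later criteria for the vanishing of singular ideals.

Two results on ideal lattices over commutative rings are also relevant. Every ideal is an intersection of ideals induced from isotropy groups [5, 6, 11]. For Hausdorff strongly effective groupoids, ideals are parametrized by functions from $X$ to the ideal lattice of the coefficient ring [4].

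### New results

For $K\subseteq G$ put $\operatorname{Fix}(K)=\{x\in X:K\cap G_x^x\ne\emptyset\}$. Call $G$ **jointly effective** if
$$\operatorname{int}\operatorname{Fix}(K)\subseteq K\quad\text{for every compact open }K\subseteq G .$$
Effectiveness is the same condition for bisections only.

For $f\in A_S(G)$ define a row- and column-finite $X\times X$ matrix by
$$\hat f(y,x)=\sum_{\gamma\in G_x^y}f(\gamma).$$
The map $f\mapsto\hat f$ is a homomorphism. It is the representation used in [2, 9] to show that effectiveness is necessary. Call $G$ **$S$-faithful** if it is injective.

The *prime semifields* are $\mathbb B$, $\mathbb Q$ and the fields $\mathbb F_p$. A congruence-simple semiring $S$ contains exactly one of them as a unital subsemiring (Lemma 4). We denote it by $k(S)$.

**Theorem A.** *Let $S$ be any semiring and $G$ any ample groupoid. Then $A_S(G)$ is congruence-simple if and only if $S$ is congruence-simple and $G$ is minimal and $k(S)$-faithful. Explicitly:*

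1. *If $S$ is not a ring, this holds iff $S$ is congruence-simple and $G$ is minimal and jointly effective.*
2. *If $S$ is a ring, this holds iff $S$ is simple and $A_{k(S)}(G)$ is simple.*

We deduce Theorem A from a description of all congruences. Let $f_{yx}$ be the restriction of $f$ to $G_x^y$, viewed as an element of the set $S[G_x^y]$ of finite formal sums. A family of congruences $\sigma_x$ on the group semirings $S[G_x^x]$, for $x\in X$, is **admissible** if

* $a\mathrel{\sigma_x}b$ implies $\gamma a\gamma^{-1}\mathrel{\sigma_y}\gamma b\gamma^{-1}$ for all $\gamma\in G_x^y$, and
* $\{x:f_{xx}\mathrel{\sigma_x}g_{xx}\}$ is open for all $f,g\in A_S(G)$.

**Theorem B.** *For any $S$ and $G$, the assignment $\rho\mapsto(\rho_x)$, where $\rho_x=\{(f_{xx},g_{xx}):f\mathrel\rho g\}$, is an order isomorphism from $\operatorname{Con}A_S(G)$ onto the set of admissible families. Its inverse is given by*
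$$f\mathrel\rho g\iff \gamma^{-1}f_{yx}\mathrel{\rho_x}\gamma^{-1}g_{yx}\ \text{ for all }x,y\in X,\ \gamma\in G_x^y .$$

A **weight** is a map $\theta\colon X\to\operatorname{Con}S$ that is constant on orbits and such that $\{x:a\mathrel{\theta_x}b\}$ is open for all $a,b\in S$. It defines the **pointwise** congruence
$$f\mathrel{\rho^\theta}g\iff f(\gamma)\mathrel{\theta_{s(\gamma)}}g(\gamma)\ \text{ for all }\gamma\in G.$$
Let $\Pi(S)$ be the set of all $k(T)$, where $T$ is a congruence-simple quotient of $S$.

**Theorem C.** *The map $\theta\mapsto\rho^\theta$ is an order isomorphism from the weights onto $\operatorname{Con}A_S(G)$ if and only if $G|_D$ is $k$-faithful for every nonempty closed invariant $D\subseteq X$ and every $k\in\Pi(S)$. If $S$ is not a ring, this says that every such $G|_D$ is jointly effective.*

**Theorem D.** *The Boolean Steinberg algebra of the tight groupoid of the Grigorchuk group has exactly $2^{\aleph_0}$ congruences, although it has no nontrivial ideal. For contracting self-similar groups, congruence-simplicity over $\mathbb B$ is decidable from the nucleus.*

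Let $\Sigma(G)$ be the set of prime semifields $k$ for which $A_k(G)$ is congruence-simple. By Theorem A, this set governs congruence-simplicity over every semiring.

**Theorem E.**

1. *$\mathbb B\in\Sigma(G)$ iff, for every semiring $S$, the constant weights give an isomorphism $\operatorname{Con}S\cong\operatorname{Con}A_S(G)$.*
2. *There is a finite self-similar group whose Steinberg algebra is simple over every field but is not congruence-simple over $\mathbb B$.*
3. *The sets that occur as $\Sigma(G)$ are exactly the empty set, the set of all prime semifields, and the sets that contain $\mathbb Q$ but not $\mathbb B$.*

The restriction of part 3 to fields is due to Steinberg and Szakács, and we use their examples in its proof. All other proofs are self-contained. Section 6 also characterizes ideal-simplicity when $S$ is not a ring.

## 2. Local lemmas

For compact open $V\subseteq X$ write $e_V=1_V$. For compact open $K\subseteq G$ put
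$$[K]=\{(r(\gamma),s(\gamma)):\gamma\in K\}.$$
This set is compact, hence closed in $X\times X$. In particular $\operatorname{Fix}(K)$ is closed.

**Lemma 1.** *Let $f,g\in A_S(G)$ and $x,y\in X$. There are compact open sets $V\ni y$ and $W\ni x$ in $X$, a finite set $F\subseteq G_x^y$, and bisections $C_\gamma\ni\gamma$ for $\gamma\in F$, such that*
$$e_Vfe_W=\sum_{\gamma\in F}f(\gamma)1_{C_\gamma},\qquad e_Vge_W=\sum_{\gamma\in F}g(\gamma)1_{C_\gamma}.$$
*In particular, if $f_{yx}=g_{yx}$, then $e_Vfe_W=e_Vge_W$ for all sufficiently small $V\ni y$ and $W\ni x$.*

*Proof.* Write $f=\sum a_i1_{B_i}$ and $g=\sum b_i1_{B_i}$ with the same bisections. Let $F=G_x^y\cap\bigcup B_i$.

If $B_i$ misses $F$, then $(y,x)\notin[B_i]$, so $VB_iW=\emptyset$ for small $V,W$. If $B_i$ and $B_j$ contain the same element of $F$, then $s(B_i\cap B_j)$ is an open neighbourhood of $x$, and $B_iW=B_jW$ for $W$ inside it.

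Choose $V,W$ meeting these finitely many requirements, and put $C_\gamma=VB_iW$ for any $i$ with $\gamma\in B_i$. Each $B_i$ contains at most one element of $F$, so collecting terms gives the formulas. ∎

**Lemma 2.** *Let $G$ be topologically free and $K\subseteq G$ compact open. For a dense set of $x\in X$, we have $|K\cap G_x^y|\le1$ for all $y$.*

*Proof.* Write $K^{-1}K$ as a finite union of bisections $C$. A point violating the conclusion lies in $s((C\cap\operatorname{Iso}(G))\setminus X)$ for one of them. The set $(C\cap\operatorname{Iso}(G))\setminus X$ is closed in $C$ and has empty interior. Its image under $s|_C$ is therefore compact and nowhere dense. A finite union of such sets is nowhere dense. ∎

**Lemma 3.** *If $f,g\in A_S(G)$ agree on $s^{-1}(x)$ for a dense set of $x$, then $\hat f=\hat g$.*

*Proof.* Let $V\subseteq X$ be compact open and $f=\sum a_i1_{B_i}$. The function
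$$x\mapsto\sum_{y\in V}\hat f(y,x)=\sum_ia_i1_{s(VB_i)}(x)$$
is locally constant. It agrees with the corresponding function for $g$ on a dense set, hence everywhere. Given $(y,x)$, choose $V\ni y$ containing no other point in the finite supports of the columns $\hat f(\cdot,x)$ and $\hat g(\cdot,x)$. This gives $\hat f(y,x)=\hat g(y,x)$. ∎

## 3. Faithfulness

The first lemma is standard.

**Lemma 4.** *Every semiring has a congruence-simple quotient. A congruence-simple semiring is either a simple ring or additively idempotent, and so contains a unique prime semifield. If $S$ is not a ring, then $\mathbb B\in\Pi(S)$. If $S$ is a ring in which the prime $p$ is not invertible, then $\mathbb F_p\in\Pi(S)$.*

*Proof.* A congruence is proper iff it separates $0$ and $1$, so Zorn's lemma gives the first claim.

Write $a\preceq b$ if $a+c=nb$ for some $c\in S$ and $n\ge1$. This preorder is compatible with both operations. Hence the relation "$a\preceq b\preceq a$" is a congruence. Its quotient is additively idempotent, and is zero iff $S$ is a ring. This gives the dichotomy and the claim about $\mathbb B$.

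The centre of a simple ring is a field, and in an additively idempotent semiring $\{0,1\}=\mathbb B$. For the last claim, take a simple quotient of $S/pS$. ∎

**Proposition 5.** *The following are equivalent.*

1. *$G$ is $\mathbb B$-faithful.*
2. *For every bisection $B$ and compact open $K$, the inclusion $[B]\subseteq[K]$ implies $B\subseteq K$.*
3. *$G$ is effective, and every compact open subset of $G$ is the interior of its closure.*
4. *$G$ is jointly effective.*
5. *$G$ is $S$-faithful for every semiring $S$.*

*Proof.* (1)⇒(2). Over $\mathbb B$, the matrix of $K$ is the indicator function of $[K]$. If $[B]\subseteq[K]$, then $K\cup B$ and $K$ have the same matrix.

(2)⇒(3). If a bisection $B$ lies in $\operatorname{Iso}(G)$, then $[B]=[s(B)]$, so $B\subseteq X$. If $B\subseteq\overline K$, then $[B]\subseteq[K]$ because $[K]$ is closed, so $B\subseteq K$.

(3)⇒(4). Let $K=\bigcup B_i$ be a finite union of bisections, and let $V\subseteq\operatorname{Fix}(K)$ be open. The finitely many closed sets $\operatorname{Fix}(B_i)$ cover $V$. So each nonempty open subset of $V$ contains a nonempty open $W$ lying in one $\operatorname{Fix}(B_i)$. Effectiveness gives $W=B_iW\subseteq K$. Thus $V\subseteq\overline K$, and so $V\subseteq K$.

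(4)⇒(2). If $[B]\subseteq[K]$, then $s(B)\subseteq\operatorname{Fix}(B^{-1}K)$. Hence $s(B)\subseteq B^{-1}K$, and $B\subseteq BB^{-1}K\subseteq K$.

(2)⇒(5). Let $f=\sum a_i1_{B_i}$ and $g=\sum b_i1_{B_i}$ satisfy $\hat f=\hat g$, and let $\gamma\in G$. Choose a bisection $B\ni\gamma$ contained in every $B_i$ that contains $\gamma$. Let $K$ be the union of the other $B_i$. Since $B\not\subseteq K$, there is $(y,x)\in[B]\setminus[K]$. Then $(y,x)\in[B_i]$ iff $\gamma\in B_i$. Therefore $f(\gamma)=\hat f(y,x)=\hat g(y,x)=g(\gamma)$.

(5)⇒(1) is trivial. ∎

Together with minimality, condition 3 appears in [3, 9] as a sufficient condition for simplicity in the second-countable case. Theorem A shows that over $\mathbb B$ it is also necessary.

Note that faithfulness over any one semiring implies effectiveness. Indeed, $1_B$ and $e_{s(B)}$ have the same matrix when $B\subseteq\operatorname{Iso}(G)$.

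**Lemma 6.** *If $G$ is $\mathbb F_p$-faithful, then it is $\mathbb Q$-faithful. Moreover, $G$ is $T$-faithful for every nonzero quotient $T$ of $S$ iff it is $k$-faithful for every $k\in\Pi(S)$.*

*Proof.* Suppose that $T$ is a ring and $G$ is not $T$-faithful. Take $f\neq0$ with $\hat f=0$, and apply Lemma 1 at a pair with $f_{yx}\ne0$. We obtain
$$h=e_Vfe_W=\sum_{\gamma\in F}a_\gamma1_{C_\gamma},\qquad \hat h=0,\qquad h(\gamma)=a_\gamma\ \ (\gamma\in F).$$
The $a_\gamma$ generate a nonzero finitely generated subgroup $M$ of $(T,+)$. Let $\lambda\colon M\to k$ be a nonzero additive map to a field. Then $\lambda\circ h=\sum\lambda(a_\gamma)1_{C_\gamma}$ is a nonzero element of $A_k(G)$ with zero matrix. So $G$ is not $k$-faithful.

If $T=\mathbb Q$, then $M\cong\mathbb Z$ maps onto $\mathbb F_p$. This proves the first claim.

In the second claim, "only if" holds because $A_{k(T)}(G)\subseteq A_T(G)$ for congruence-simple $T$. For "if", Lemma 4 and Proposition 5 settle the case where $S$ is not a ring. Let $S$ be a ring. Then $\Pi(S)$ is a nonempty set of fields, so $G$ is $\mathbb Q$-faithful.

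Suppose that $G$ is not faithful over some quotient $T$, and take $M$ as above. If $M$ is infinite, it has a nonzero map to $\mathbb Q$, a contradiction. If $M$ is finite, take a prime $p$ dividing $|M|$. Then $T$ has $p$-torsion, so $p$ is not invertible in $S$, and $\mathbb F_p\in\Pi(S)$. But $M$ maps onto $\mathbb F_p$, again a contradiction. ∎

## 4. Proof of Theorem B

Write $A=A_S(G)$. Composition gives products $S[G_y^z]\times S[G_x^y]\to S[G_x^z]$, and
$$(hf)_{zx}=\sum_yh_{zy}f_{yx},\tag{1}$$
with finitely many nonzero terms.

By a *system* we mean a family of additive congruences $\sigma_{yx}$ on the monoids $S[G_x^y]$ that is preserved by left and right multiplication. The diagonal $\sigma_x=\sigma_{xx}$ of a system is a conjugation-invariant family of semiring congruences, and
$$a\mathrel{\sigma_{yx}}b\iff\gamma^{-1}a\mathrel{\sigma_x}\gamma^{-1}b\qquad(\gamma\in G_x^y).\tag{2}$$

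Conversely, given a conjugation-invariant family $(\sigma_x)$, formula (2) does not depend on $\gamma$ and defines a system. (If $G_x^y=\emptyset$, then $S[G_x^y]=0$.) Stability under sums, scalars and left multiplication by arrows is immediate. Stability under right multiplication by an arrow $\delta$ follows from $(\gamma\delta)^{-1}a\delta=\delta^{-1}(\gamma^{-1}a)\delta$.

**Step 1: a congruence gives an admissible family.** For $\rho\in\operatorname{Con}A$ put $\rho_{yx}=\{(f_{yx},g_{yx}):f\mathrel\rho g\}$. By Lemma 1, for all $f,g\in A$,
$$f_{yx}\mathrel{\rho_{yx}}g_{yx}\iff e_Vfe_W\mathrel\rho e_Vge_W\ \text{ for some compact open }V\ni y,\ W\ni x.\tag{3}$$
The right side persists when $V$ and $W$ shrink, and $f\mapsto f_{yx}$ is additive and onto. Hence $\rho_{yx}$ is an additive congruence.

Given $c=\sum a_i\gamma_i\in S[G_y^z]$, choose bisections $B_i\ni\gamma_i$ and put $h=\sum a_i1_{B_i}$. Then $(hf)_{zx}=cf_{yx}$ for all $f$. So the relations $\rho_{yx}$ are preserved by left multiplication, and likewise by right multiplication. They form a system. By (3), its diagonal satisfies the openness condition.

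**Step 2: the family determines $\rho$.** We claim that
$$f\mathrel\rho g\iff f_{yx}\mathrel{\rho_{yx}}g_{yx}\ \text{ for all }x,y.\tag{4}$$
Only "⇐" needs proof. Choose a compact open $Z\subseteq X$ with $f=e_Zfe_Z$ and $g=e_Zge_Z$. Cover $Z\times Z$ by finitely many rectangles $V_j\times W_j$ as in (3). Let $\mathcal P$ be a finite partition of $Z$ into compact open sets, each of which is contained in or disjoint from each $V_j$ and each $W_j$.

For $V,W\in\mathcal P$, the set $V\times W$ lies in one of the rectangles. Thus $e_Vfe_W\mathrel\rho e_Vge_W$. Summing over $V$ and $W$ gives $f\mathrel\rho g$.

Together, (2) and (4) give the stated inverse formula. They also show that $\rho\mapsto(\rho_x)$ is an order embedding.

**Step 3: every admissible family occurs.** Let $(\sigma_x)$ be admissible, with system $(\sigma_{yx})$. Define $f\mathrel\rho g$ iff $f_{yx}\mathrel{\sigma_{yx}}g_{yx}$ for all $x,y$. By (1) this is a congruence, and clearly $\rho_x\subseteq\sigma_x$.

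For $f,g\in A$, let $N$ be the set of pairs $(y,w)$ for which $f_{yw}\mathrel{\sigma_{yw}}g_{yw}$ fails. We show that $N$ is closed. Cover the supports of $f$ and $g$ by finitely many bisections $B_i$, so that $N\subseteq\bigcup[B_i]$. For $\gamma\in B_i\cap G_w^y$ we have
$$\gamma^{-1}f_{yw}=(1_{B_i^{-1}}f)_{ww},$$
and similarly for $g$. By admissibility, the set of $\gamma\in B_i$ with $(r(\gamma),s(\gamma))\in N$ is closed in $B_i$. So each $N\cap[B_i]$ is compact, and $N$ is closed.

Now let $a\mathrel{\sigma_x}b$, and choose $f,g$ with $f_{xx}=a$ and $g_{xx}=b$. There is a compact open $V\ni x$ with $(V\times V)\cap N=\emptyset$. Then $e_Vfe_V\mathrel\rho e_Vge_V$, so $a\mathrel{\rho_x}b$. ∎

## 5. Proofs of Theorems C and A

**Proof of Theorem C.** The relation $\rho^\theta$ is a congruence, because convolution at $\gamma$ involves only arrows over the orbit of $s(\gamma)$. By the openness condition on weights,
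$$a\mathrel{\theta_x}b\iff ae_V\mathrel{\rho^\theta}be_V\ \text{ for some compact open }V\ni x.\tag{5}$$
So $\theta\mapsto\rho^\theta$ is always an order embedding. We must decide when it is onto.

Let $T$ be a quotient of $S$ and $D$ a closed invariant set. Restriction and reduction of coefficients give a homomorphism
$$\pi\colon A_S(G)\to A_T(G|_D).$$
It is onto. Indeed, a bisection $C$ of $G|_D$ is a finite union of traces of bisections $B_i$ of $G$. After we restrict each $B_i$ to the source set $s(B_i)\setminus\bigcup_{j<i}s(B_j)$, these traces partition $C$.

*Necessity.* Suppose every congruence is pointwise. Let $T=S/\sigma$ be nonzero and $D$ nonempty. The kernel of $f\mapsto\widehat{\pi(f)}$ equals $\rho^\theta$ for some weight $\theta$. Comparing $(x,x)$ entries in (5) gives $\theta_x\subseteq\sigma$ for $x\in D$. Therefore $\widehat{\pi(f)}=\widehat{\pi(g)}$ implies $\pi(f)=\pi(g)$. So $G|_D$ is $T$-faithful, and Lemma 6 applies.

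*Sufficiency.* Let $\rho$ be a congruence. Let $\theta_x$ be the restriction of $\rho_x$ to the scalars $S\subseteq S[G_x^x]$. By Theorem B, $\theta$ is a weight. By (2),
$$a\gamma\mathrel{\rho_{yx}}b\gamma\iff a\mathrel{\theta_x}b\qquad(a,b\in S,\ \gamma\in G_x^y).\tag{6}$$
Summing (6) over $\gamma$ and applying (4) gives $\rho^\theta\subseteq\rho$.

For the reverse inclusion, let $f\mathrel\rho g$ and $x\in X$. We show that $f(\gamma)\mathrel{\theta_x}g(\gamma)$ whenever $s(\gamma)=x$. We may assume that $T=S/\theta_x$ is nonzero. Let $D$ be the closure of the orbit of $x$, and let $\pi$ be as above.

For $w\in D$ we have $\theta_w\subseteq\theta_x$, since every open invariant set containing $w$ contains $x$. By hypothesis and Lemma 6, $G|_D$ is $T$-faithful, hence effective. Apply Lemma 2 in $G|_D$. For a dense set of $w\in D$, each $G_w^y$ contains at most one arrow $\gamma$ at which $f$ or $g$ is nonzero. For such an arrow,
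$$f(\gamma)\gamma=f_{yw}\mathrel{\rho_{yw}}g_{yw}=g(\gamma)\gamma .$$
By (6), $f(\gamma)\mathrel{\theta_w}g(\gamma)$. So $\pi(f)$ and $\pi(g)$ agree on $s^{-1}(w)$. By Lemma 3 they have the same matrix, and faithfulness gives $\pi(f)=\pi(g)$, as required.

The last sentence of the theorem follows from Lemma 4 and Proposition 5. ∎

**Proof of Theorem A.** Every congruence of $S$ gives a constant weight. Every open invariant set gives a weight that is universal on that set and diagonal elsewhere. If $G$ is minimal, all weights are constant. Hence there are exactly two weights iff $S$ is congruence-simple and $G$ is minimal.

Now $A_S(G)$ is congruence-simple iff there are exactly two weights and every congruence is pointwise. For congruence-simple $S$ we have $\Pi(S)=\{k(S)\}$, so Theorem C gives the first assertion. Part 1 follows from Lemma 4 and Proposition 5. Part 2 follows by applying the first assertion to both $S$ and $k(S)$. ∎

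**Remark (self-similar graphs).** In [9], minimality together with Condition (S) of [3] is shown to suffice for Boolean congruence-simplicity of the groupoid of a self-similar graph. These conditions are also necessary.

To see this, recall that the elements $t$ of the associated inverse semigroup give a basis of bisections $\Theta_t$. Condition (S) says that a unit lying in $\operatorname{Fix}(\Theta_{t_i})\setminus\Theta_{t_i}$ for $i=1,\dots,n$ is not interior to $\bigcup_i\operatorname{Fix}(\Theta_{t_i})$. Joint effectiveness clearly implies this. Conversely, let $K=\bigcup\Theta_{t_i}$ and $x\in\operatorname{int}\operatorname{Fix}(K)\setminus K$. Discard the $t_i$ whose closed fixed set misses $x$. The remaining ones violate (S). So Condition (S) is equivalent to joint effectiveness.

## 6. Ideal-simplicity

*Ideal-simple* means having exactly two two-sided ideals.

**Proposition 7.** *Suppose $S$ is not a ring. Then $A_S(G)$ is ideal-simple iff $S$ is ideal-simple and $G$ is minimal and topologically free.*

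*Proof.* The additively invertible elements of $S$ form a proper ideal. So if $S$ is ideal-simple, $a+b=0$ forces $a=b=0$. In that case the support of a sum of functions is the union of their supports.

Suppose $A_S(G)$ is ideal-simple. The functions with values in a given ideal of $S$ form an ideal. So do the functions vanishing on $G|_D$, for $D$ closed and invariant. Hence $S$ is ideal-simple and $G$ is minimal.

Suppose $U\subseteq\operatorname{Iso}(G)\setminus X$ were a nonempty bisection. The ideal generated by $1_U+e_{s(U)}$ consists of sums of terms $a(1_{BUC}+1_{Bs(U)C})$, with $B,C$ bisections. The support of such a term, and hence of such a sum, never meets a set $G_x^y$ in exactly one point. So this nonzero ideal is proper, a contradiction. Thus $G$ is topologically free.

Conversely, assume the three conditions, and let $I$ be an ideal containing $f\ne0$. The support of $f$ is compact and open. By Lemma 2 it meets some $G_x^y$ in exactly one point. By Lemma 1, $I$ contains $a1_C$ with $a\neq0$ and $C$ a nonempty bisection. Since $a$ generates $S$ as an ideal, $e_{s(C)}\in I$.

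The union of all compact open $V\subseteq X$ with $e_V\in I$ is therefore nonempty. It is open and invariant, so it is $X$. Every compact open $Z\subseteq X$ is then a finite disjoint union of such sets. Hence $e_Z\in I$ for all $Z$, and $I=A_S(G)$. ∎

## 7. Self-similar groups

Let $Y$ be a finite alphabet with $|Y|\ge2$. Let $\Gamma$ be a self-similar group acting faithfully on $X=Y^{\mathbb N}$. Thus $g(w\xi)=g(w)\,g|_w(\xi)$ for finite words $w$, where $g|_w\in\Gamma$.

The tight groupoid $G_\Gamma$ is the groupoid of germs of the maps $v\xi\mapsto u\,g(\xi)$, for finite words $u,v$ and $g\in\Gamma$. The germs of one such map form a bisection $\Theta(u,g,v)$, and these bisections form a basis. Put $U_g=\Theta(\emptyset,g,\emptyset)$. The groupoid is minimal and effective. The *degree* $|u|-|v|$ is a locally constant homomorphism $G_\Gamma\to\mathbb Z$.

If $\Gamma$ is contracting, its *nucleus* $\mathcal N$ is a finite set, closed under sections, such that for each $g$ we have $g|_w\in\mathcal N$ for all sufficiently long $w$. For $F\subseteq\Gamma$ put
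$$F\cdot w=\{g|_w:g\in F,\ g(w)=w\}.$$
This is a right action of the free monoid on subsets of $\Gamma$. The idea of using a finite graph on subsets of the nucleus comes from the algorithm for fields in [13].

**Proposition 8.** *The algebra $A_{\mathbb B}(G_\Gamma)$ fails to be congruence-simple iff there are a finite set $F\subseteq\Gamma$ and a point $\xi\in X$ such that*

* *every point of $X$ is fixed by some element of $F$, and*
* *no element of $F$ is the identity on a neighbourhood of $\xi$.*

*If $\Gamma$ is contracting, this happens iff some $F\subseteq\mathcal N\setminus\{\mathrm{id}\}$ satisfies $F\cdot v=F$ for some nonempty word $v$, and $F\cdot w\ne\emptyset$ for all words $w$.*

*Proof.* By Theorem A we must decide when joint effectiveness fails. Given $F$ and $\xi$, the set $K=\bigcup_{g\in F}U_g$ has $\operatorname{Fix}(K)=X$ and $\xi\notin K$.

Conversely, let $K$ be compact open and $\eta\in\operatorname{int}\operatorname{Fix}(K)\setminus K$. For a long enough prefix $v$ of $\eta=v\xi$, the cylinder $vX$ lies in $\operatorname{Fix}(K)$, and $K\cap s^{-1}(vX)$ is a finite union of sets $\Theta(u_i,g_i,v)$.

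If $u_i\neq v$, the equation $v\zeta=u_ig_i(\zeta)$ has at most one solution. Indeed, it is either impossible or takes one of the forms $\zeta=w\,g_i(\zeta)$ and $\zeta=g_i^{-1}(w\zeta)$, with $w$ a nonempty word. Both right sides are strict contractions of $X$.

Put $F=\{g_i:u_i=v\}$. The set of points fixed by some element of $F$ is closed and cofinite, so it is all of $X$. No element of $F$ is the identity near $\xi$, because $\eta\notin K$.

The first bullet says that $F\cdot w\neq\emptyset$ for all $w$. The second says that $\mathrm{id}\notin F\cdot w$ for all prefixes $w$ of $\xi$. In the contracting case, the sets $F\cdot w$ for long prefixes $w$ of $\xi$ lie in $\mathcal N\setminus\{\mathrm{id}\}$. Two of them coincide, and this gives the required set and word. For the converse take $\xi=vvv\cdots$. ∎

### Proof of Theorem D

The last condition of Proposition 8 concerns the finite graph with vertices the subsets of $\mathcal N$ and edges $F\to F\cdot y$, for $y\in Y$. It asks for a vertex that omits $\mathrm{id}$, lies on a cycle, and cannot reach $\emptyset$. This is decidable.

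The Grigorchuk group acts on $\{0,1\}^{\mathbb N}$. The generator $a$ changes the first letter only. The generators $b,c,d$ fix the first letter, and their pairs of sections at $(0,1)$ are $(a,c)$, $(a,d)$ and $(\mathrm{id},b)$ respectively. Let $G$ be its groupoid. By Proposition 7, $A_{\mathbb B}(G)$ is ideal-simple. It is countable, so it has at most $2^{\aleph_0}$ congruences.

Let $z=111\cdots$. We use the behaviour of $b,c,d$ near $z$, which also underlies the results in characteristic $2$ of [3, 10]. On each cylinder $1^n0X$, exactly one of $b,c,d$ is the identity, and each of the three takes this role for infinitely many $n$. So their germs at $z$ are distinct and nontrivial, and
$$(U_b\cup U_c\cup U_d)\cap X=X\setminus\{z\}.$$
For $m\geq1$ define compact open sets
$$K_m=U_b\cup U_c\cup U_d\cup\Theta(1^m,\mathrm{id},\emptyset),\qquad L_m=K_m\cup X=K_m\sqcup\{z\}.$$
Let $\Lambda=G_z^z$. The set $F_m=K_m\cap\Lambda$ has four elements, of degrees $0,0,0,m$. Put $C_n=\Lambda\setminus F_n$.

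For compact open $K,L$, declare $K\sim_nL$ if they meet exactly the same sets of the form $\alpha C_n\beta$, where $s(\alpha)=z=r(\beta)$. This equivalence relation respects unions. For a bisection $B$, the set $BK$ meets $\alpha C_n\beta$ iff $B$ has an arrow $\delta$ with range $r(\alpha)$ and $K$ meets $\delta^{-1}\alpha C_n\beta$. The symmetric statement holds for $KB$. Hence $\sim_n$ is a congruence.

We claim that $K_m\sim_nL_m$ iff $m\neq n$. The set $C_n$ meets $L_n$ and misses $K_n$, so $K_n\not\sim_nL_n$. Conversely, suppose $\alpha C_n\beta$ meets $L_m$ and misses $K_m$. Then it contains $z$, so $\alpha,\beta\in\Lambda$, and
$$F_m\subseteq\Lambda\setminus\alpha C_n\beta=\alpha F_n\beta .$$
Both sides have four elements, so they are equal. The degrees on the right are $j,j,j,j+n$ for some $j$. This forces $m=n$.

For a set $P$ of positive integers, the intersection of the $\sim_n$ with $n\in P$ therefore contains $(K_m,L_m)$ iff $m\notin P$. These $2^{\aleph_0}$ congruences are distinct. ∎

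### Proof of Theorem E

**Part 1.** If $\mathbb B\in\Sigma(G)$, then $G$ is minimal and faithful over every semiring, by Theorem A and Proposition 5. All weights are then constant, and Theorem C gives the isomorphism. For the converse take $S=\mathbb B$.

**Part 2.** Let $\Gamma=(\mathbb Z/6)^2$, written multiplicatively. Let $\Omega=\bigsqcup_H\Gamma/H$, where $H$ runs over the subgroups of prime order. The action of $\Gamma$ on $\Omega$ is faithful. On the alphabet $Y=\Omega\sqcup\{*\}$ define a faithful self-similar action by
$$g(*\xi)=*\,g(\xi),\qquad g(\omega\xi)=(g\omega)\xi\quad(\omega\in\Omega).$$
Thus $g$ acts on the first letter different from $*$, and fixes $z=*^\infty$. Let $G=G_\Gamma$.

Every point is fixed by a nontrivial element of $\Gamma$, and no nontrivial element is the identity near $z$. By Proposition 8, $A_{\mathbb B}(G)$ is not congruence-simple.

Let $k$ be a field. By Theorem A it suffices to prove that $G$ is $k$-faithful. Suppose that $0\neq f\in A_k(G)$ and $\hat f=0$. By Lemma 2, $f$ vanishes on $s^{-1}(x)$ for a dense set of $x$. So does each of its components of fixed degree. By Lemma 3 each component has zero matrix. Pass to a nonzero component and multiply by a suitable bisection of constant degree. We may then assume that $f$ is supported in degree $0$ and that $f(x)\ne0$ at some unit $x$.

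Since $\hat f(x,x)=0$, there is a non-unit arrow of degree $0$ in $G_x^x$. It is the germ at $x=u\xi$ of a map $u\zeta\mapsto u\,g(\zeta)$, where $g(\xi)=\xi$. An element of $\Gamma$ that fixes a point other than $z$ is the identity near that point. Hence $\xi=z$. After conjugating by $\Theta(u,\mathrm{id},\emptyset)$, we may assume that $x=z$.

The arrows of degree $0$ in $G_z^z$ are exactly the germs of the elements of $\Gamma$, and these germs are distinct. So $f_{zz}$ is a nonzero element $q=\sum q_gg$ of $k\Gamma$. By Lemma 1, $f$ and $\sum q_g1_{U_g}$ have the same matrix entries near $(z,z)$. Evaluating at $(*^n\omega'z,\ *^n\omega z)$ for large $n$ gives
$$\sum_{g\omega=\omega'}q_g=0\qquad\text{for all }\omega,\omega'\in\Omega .$$
Write $N_H=\sum_{h\in H}h$. These equations say that $qN_H=0$ for every subgroup $H$ of prime order.

For $p\in\{2,3\}$, the Sylow subgroup $P\cong(\mathbb Z/p)^2$ satisfies the classical norm relation
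$$\sum_{H<P,\ |H|=p}N_H=p\cdot1+N_P .$$
Since $N_P$ is a multiple of any such $N_H$, we get $pq=0$. Thus $2q=3q=0$, so $q=0$. This contradiction proves part 2.

**Part 3.** By Theorem A and Proposition 5, if $\Sigma(G)$ contains $\mathbb B$, then it contains every prime semifield. By Lemma 6, if it contains some $\mathbb F_p$, then it contains $\mathbb Q$. So only the listed sets can occur.

The groupoid consisting of two units realizes the empty set. The groupoid consisting of one unit realizes the full set.

It remains to realize $\{\mathbb Q\}\cup\{\mathbb F_p:p\notin\mathcal P\}$ for each set $\mathcal P$ of primes. For $\mathcal P=\emptyset$ use part 2. Otherwise, [12, Theorem C(2)] provides an ample groupoid whose algebra is simple over precisely the fields whose characteristic is not in $\mathcal P$. Its set $\Sigma$ omits some $\mathbb F_p$, and therefore omits $\mathbb B$. ∎
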